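\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,bm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\sdeg}{\mathrm{sdeg}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\title{A Tight Cube-Root Lower Bound for Probabilistic Threshold Polynomials via Robust Symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the cube-root degree of the \emph{probabilistic polynomial threshold functions} of Alman, Chan and Williams (FOCS 2016) is optimal. They construct a random real polynomial on $n$ bits that is bounded by $1$ on each input of weight at most $n/2$ and is at least $s$ on each heavier input, with error probability $1/s$. Its degree is $O(n^{1/3}\log^{2/3}(ns))$. To our knowledge, the best exponent that earlier lower bounds yield for this problem is $1/4$.
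\begin{itemize}
\item \textbf{Majority.} Every such polynomial has degree $\Omega(n^{1/3}\log^{2/3}s)$ when $n^{C\log\log n}\le s\le 2^n$, for an absolute constant $C$. Polynomially large $s$ already forces degree $\Omega(n^{1/3-\eta})$, for any fixed $\eta>0$. When the two kinds of input are separated by a gap $\varepsilon n$, we obtain the tight bound $\Omega(\varepsilon^{-1/3}\log s)$ in the corresponding range of $s$.
\item \textbf{The OR of Majorities.} For $n^{C\log\log n}\le s\le 2^n$, the bound $\Omega(n^{1/3}\log^{2/3}s)$ also holds for any random polynomial whose sign computes the OR of $s$ Majorities with error $1/3$, provided that the magnitudes of its non-zero values are within a factor $2^{s^{1/4}}$ of each other.
\end{itemize}
The main tool is a version of Minsky--Papert symmetrization that ignores an arbitrary small set of inputs. For degree $D$ and a set of density $2^{-L}$, it works on $\Omega(nL/D)$ consecutive Hamming weights, far outside the range in which the slices of the cube have comparable sizes.
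\end{abstract}

\section{Probabilistic PTFs for the OR of Majorities}
\label{sec:intro}

Many circuit lower bounds and fast algorithms begin by representing a Boolean function $f$ by a real polynomial of low degree. The less we ask of the representation, the lower the degree can be. Two relaxations of exact computation are classical. A \emph{polynomial threshold function} (PTF) only has to have the right sign~\cite{MP}. A \emph{probabilistic polynomial} is drawn at random, and only has to equal $f$ on each input with high probability~\cite{Razborov,Smolensky}.

This paper is about what happens when both relaxations are made. Let $\Maj_n$ accept the strings in $\{0,1\}^n$ of Hamming weight greater than $n/2$, and let $\OR_s\circ\Maj_n$ be the OR of $s$ copies of $\Maj_n$ on disjoint blocks of variables. This function arises when we ask whether any of $s$ pairs of points is close, or whether any of $s$ assignments satisfies many clauses.

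\paragraph{The square-root barrier.} Neither relaxation alone gives degree below $\sqrt n$. A PTF for $\OR_s\circ\Maj_n$ has degree $\Omega(\sqrt n)$ once $s\ge\sqrt n$, by the lower bound of Minsky and Papert~\cite{MP} for an OR of ANDs. A probabilistic polynomial needs degree $\Omega(\sqrt n)$ even for a single Majority~\cite{Smolensky,Smolensky93}.

\paragraph{Probabilistic PTFs.} A \emph{probabilistic PTF} for $f$ is a random polynomial $\bm P$ such that, for every $x$, the truth value of ``$\bm P(x)>0$'' equals $f(x)$ with probability at least $2/3$. Its degree is the largest degree in its support. Alman, Chan and Williams~\cite{ACW} showed that $\OR_s\circ\Maj_n$ has a probabilistic PTF of degree $O(n^{1/3}\log^{2/3}(ns))$. The cube root carries over to their algorithms. They solve MAX-SAT with $N$ variables and $cN$ clauses in time $2^{N-N/O(c^{1/3}\log^{7/3}c)}$, and offline $(1+\varepsilon)$-approximate nearest neighbors for $N$ points in time roughly $N^{2-\Omega(\varepsilon^{1/3}/\log(1/\varepsilon))}$.

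Their construction balances one use of random sampling against one Chebyshev polynomial. This leaves open whether a cleverer combination could lower the exponent again. We show that it cannot. Say that a polynomial has \emph{range} at most $R$ if the magnitudes of its non-zero values on the cube are within a factor $R$ of each other. A random polynomial has range at most $R$ if every polynomial in its support does.

\begin{theorem}[Lower bound for the OR of Majorities]
\label{thm:or}
For some absolute constant $C$, all large $n$, and all integers $s$ with $n^{C\log\log n}\le s\le 2^n$, every probabilistic PTF for $\OR_s\circ\Maj_n$ of range at most $2^{s^{1/4}}$ has degree $\Omega(n^{1/3}\log^{2/3}s)$.
\end{theorem}

The condition on the range permits integer coefficients whose bit-length is superpolynomial in $n$. After clearing denominators, the polynomials of~\cite{ACW} take integer values with $\poly(n)$ bits. They therefore satisfy the condition, and Theorem~\ref{thm:or} is tight.

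We derive Theorem~\ref{thm:or} from a lower bound for the single-block polynomials out of which the construction of~\cite{ACW} is made. That lower bound, which we describe next, needs no condition on the range.

\section{Separators}
\label{sec:sep}

An OR can be computed by adding up one polynomial per block, as long as a single accepting block outweighs all the rejecting ones. Polynomials with this property are said in~\cite{ACW} to have good threshold behavior. We give them a shorter name.

\begin{definition}[Separators]
\label{def:sep}
Let $t=\lfloor n/2\rfloor$ and $g,s\ge1$. A random real polynomial $\bm P$ in $n$ variables is an \emph{$s$-separator with gap $g$} if, for every $x\in\{0,1\}^n$,
\begin{align*}
|x|\le t\quad&\Longrightarrow\quad \Pr[\,|\bm P(x)|\le 1\,]\ge 1-1/s,\\
|x|\ge t+g\quad&\Longrightarrow\quad \Pr[\,\bm P(x)\ge s\,]\ge 1-1/s.
\end{align*}
We write $\sdeg(n,g,s)$ for the least degree of such a separator.
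\end{definition}

Nothing is assumed about the value of $\bm P(x)$ when it errs.

\paragraph{Known upper bounds.} Theorem 1.3 of~\cite{ACW} gives
\begin{equation}
\label{eq:acw}
\sdeg(n,1,s)=O(n^{1/3}\log^{2/3}(ns))\qquad\text{and}\qquad \sdeg(n,\varepsilon n,s)=O(\varepsilon^{-1/3}\log s).
\end{equation}
The separator is a product of two factors. One is a probabilistic polynomial of Alman and Williams~\cite{AW}, applied to a random sample of the bits, which vanishes on inputs far below the threshold. The other is a Chebyshev polynomial, which then only has to be bounded on a short window of weights. In the first bound this window has length about $n^{2/3}$. Adding up $s$ copies of a $3s$-separator with gap $1$ and subtracting $s$ gives the probabilistic PTF for $\OR_s\circ\Maj_n$.

\paragraph{Known lower bounds.} Lower bounds for probabilistic polynomials rely on the polynomial taking \emph{exactly} the right value on most inputs. Lower bounds for approximating polynomials rely on control of its value on \emph{all} inputs. A separator has neither property, and by (\ref{eq:acw}) neither kind of $\sqrt n$ bound extends to it.

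We have not found a lower bound for separators stated in the literature. One can, however, be extracted from the theorem of Aspnes, Beigel, Furst and Rudich~\cite{ABFR} that a PTF agreeing with Parity on two thirds of $\{0,1\}^k$ has degree $\Omega(\sqrt k)$. Parity is the OR, over odd $j$, of the tests $(|x|-j)^2<1$. Each test is a Majority of $O(k^2)$ functions of degree at most $2$. Taking $k=\Theta(\sqrt n)$ gives a lower bound of $\Omega(n^{1/4})$ for $s\ge n$, both for separators with gap $1$ and for $\OR_s\circ\Maj_n$.

\subsection{Our results for separators}

\paragraph{Degree lower bounds.} Both estimates in (\ref{eq:acw}) are optimal, including their dependence on $s$.

\begin{theorem}[Exact separators]
\label{thm:exact}
For some absolute constant $C$, all large $n$, and $n^{C\log\log n}\le s\le 2^n$,
\[
\sdeg(n,1,s)=\Theta(n^{1/3}\log^{2/3}s).
\]
Moreover, for every $\eta>0$ there is a constant $K$ with $\sdeg(n,1,n^K)=\Omega(n^{1/3-\eta})$.
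\end{theorem}

\begin{theorem}[Separators with a gap]
\label{thm:gap}
For some absolute constants $C,\varepsilon_0>0$, all $0<\varepsilon\le\varepsilon_0$, and $(1/\varepsilon)^{C\log\log(1/\varepsilon)}\le s\le 2^{\varepsilon n}$,
\[
\sdeg(n,\varepsilon n,s)=\Theta(\varepsilon^{-1/3}\log s).
\]
\end{theorem}

\paragraph{Robust symmetrization.} Let $S_j$ denote the \emph{slice} of strings in $\{0,1\}^n$ of weight $j$. Minsky and Papert~\cite{MP} observed that the average of a degree-$D$ polynomial over $S_j$ is a polynomial of degree at most $D$ in $j$. We show that this remains true after any small set of inputs is deleted, if the other inputs are slightly reweighted.

\begin{theorem}[Robust symmetrization]
\label{thm:sym}
Let $n,t,r,L,D,w$ be positive integers with $t<n$. Put $m=\min\{t,n-t\}$ and $\theta=n^{-1/(2^r-1)}$, and assume that
\[
L\le D\le w\qquad\text{and}\qquad wD\le 2^{-11}\theta mL.
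\]
Let $B\subseteq\{0,1\}^n$ contain at most a $\beta$ fraction of $S_{t+v}$ for every integer $|v|\le w$. Then there is a function $\varphi:\{0,1\}^n\to[0,1]$ that vanishes on $B$ and has the following properties.
\begin{enumerate}
\item For every real polynomial $P$ of degree at most $D$, there is a univariate polynomial $h$ of degree at most $D$ such that $h(v)=\E_{x\in S_{t+v}}[\varphi(x)P(x)]$ for all integers $|v|\le w$.
\item For all integers $|v|\le w$, we have $\E_{x\in S_{t+v}}[\varphi(x)]\ge 1-\beta\, 2^L(n+1)^{2r+2}$.
\end{enumerate}
\end{theorem}

The main setting is $r\approx\log\log n$, where $\theta$ is a constant. The constant $2^{-11}$ cannot be made arbitrarily large, since our proof of Theorem~\ref{thm:exact} would then contradict (\ref{eq:acw}).

\subsection{Proof Outline}

\paragraph{Robust symmetrization.} We replace the uniform distribution on a slice by one proportional to $f^2$, where $f$ is a \emph{harmonic} function (see~\cite{Proctor,FM} for this classical structure). A harmonic function on the slice of weight $n/2-J$ extends canonically to all slices within distance $J$ of the middle. We show that averaging a polynomial against these extensions gives a polynomial in the weight, of no larger degree. The harmonic functions form a space of dimension $2^{n-O(J^2/n)}/\poly(n)$, so for $J\approx\sqrt{nL}$ we can require all the extensions to vanish on $B$.

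A window of about $\sqrt n$ weights only reproduces the exponent $1/4$. We need a window of about $n^{2/3}$ weights. The dimension count fails badly there, since the part of $B$ in the middle slice can be exponentially larger than a whole slice at the end of the window.

Tying the variables together in groups of size $b$ stretches the window by a factor $\sqrt b$. However, it reaches only every $b$th slice, and so loses the resolution needed near the threshold. To get both length and resolution, we split the variables into several classes with group sizes $b_0>b_1>\dots>b_q=1$. Harmonic functions on the product give a polynomial in the centered weights $y_0,\dots,y_q$ of the classes.

It remains to turn this into a polynomial in the total weight $v=\sum_i b_iy_i$. We choose the digits $y_i$ of $v$ at random, in such a way that their moments up to order $D$ are exactly polynomial in $v$. Each class costs a factor $\poly(n)$ in the dimension count. The finer classes can afford much larger digits, so the ratios $b_0/b_i$ can grow doubly exponentially and $O(\log\log n)$ classes suffice.

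\paragraph{Degree lower bounds.} Fix a typical polynomial $P$ from a separator, and let $B$ be the set of light inputs on which it errs. Applied to $P^2$, Theorem~\ref{thm:sym} gives a univariate polynomial that is bounded on $w\approx nL/D$ consecutive integers and is $2^{\Omega(L)}$ just beyond them, where $L\approx\log s$. This forces $D^2=\Omega(wL)$, that is, $D^3=\Omega(nL^2)$.

For Theorem~\ref{thm:or}, we show that resampling one of the $s$ blocks rarely changes a low-degree polynomial by more than a tiny \emph{relative} amount. On the other hand, replacing a rejecting block by an accepting one often changes its sign. Fixing all the other blocks and rescaling gives a one-block polynomial to which the previous argument applies.

\subsection{Other related work}

Counting dimensions to find a polynomial that vanishes on the errors, and then squaring it, is due to Aspnes et al.~\cite{ABFR}. Such a count was combined with the identification of variables, in order to widen a window of weights, by Limaye, Sreenivasaiah, Srinivasan, Tripathi and Venkitesh~\cite{LSSTV} and by Srinivasan~\cite{Srinivasan}. The arguments in those two papers use the exact values or zeros of the polynomial.

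Moment matching on the level sets of a linear form with geometric weights appears in work of Sherstov~\cite{Sherstov13}. The distributions that we use are discrete forms of Schoenberg's B-splines~\cite{Schoenberg}. For deterministic PTFs, the passage from an OR to one-sided approximation of a single block is also due to Sherstov~\cite{Sherstov18}, whose proof uses dual polynomials.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are to base $2$. An expectation over a set refers to the uniform distribution on it, and the degree of a multivariate polynomial is its total degree.

\begin{fact}
\label{fac:binom}
If $N\ge2$ is even, $0\le J\le N/2$ is an integer, and $k=N/2-J$, then
\[
\binom Nk-\binom N{k-1}\ \ge\ \frac{2^{N-4J^2/N}}{(N+1)^2}.
\]
\end{fact}

Indeed, the left side is $\binom Nk\frac{N-2k+1}{N-k+1}\ge\binom Nk/(N+1)$. Now use the standard bounds $\binom Nk\ge 2^{NH_2(k/N)}/(N+1)$ and $H_2(p)\ge4p(1-p)$, where $H_2$ is the binary entropy.

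We also need to know how fast a polynomial can grow after being bounded on a run of integers. Estimates of this kind are due to Coppersmith and Rivlin~\cite{CR} and Buhrman, Cleve, de Wolf and Zalka~\cite{BCWZ}. The appendix proves the form that we use.

\begin{lemma}
\label{lem:growth}
Let $k,\ell$ be positive integers and let $h$ be a real univariate polynomial of degree at most $k\ell$. If $|h(-x)|\le1$ for all integers $0\le x\le5k^2\ell$, then $|h(g)|\le(k+1)\ell\cdot2^{9\ell}$ for all $0\le g\le\ell$.
\end{lemma}

\section{Random digit construction}
\label{sec:digits}

The usual digits of an integer $v$ are far from being low-degree polynomials in $v$. Allowing digits that are larger by a factor $D+1$ repairs this on average.

\begin{lemma}[Random digits]
\label{lem:digits}
Let $D\ge1$, and let $b_0,\dots,b_q$ be positive integers such that $b_q=1$ and each $K_i=b_{i-1}/b_i$ is an integer. There are distributions $\pi_v$ on $\Z^{q+1}$, one for each $v\in\Z$, with the following properties.
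\begin{enumerate}
\item Every $y=(y_0,\dots,y_q)$ in the support of $\pi_v$ satisfies
\[
\sum_{i=0}^q b_iy_i=v,\qquad |y_0|\le\frac{|v|}{b_0}+D+1,\qquad 0\le y_i\le(D+1)(K_i-1)\quad(i\ge1).
\]
\item If $p$ has degree at most $D$, then $\E_{y\sim\pi_v}[p(y)]$ is a polynomial in $v$ of degree at most $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $K\ge1$ and $u$, choose $(\xi_0,\dots,\xi_D)$ uniformly among the tuples in $\{0,\dots,K-1\}^{D+1}$ whose sum is congruent to $u$ modulo $K$. Let $\mathcal R_{K,u}$ be the distribution of their sum. Any $D$ of the $\xi_j$ are independent and uniform, and a monomial of degree at most $D$ involves at most $D$ of them. Hence the first $D$ moments of $\mathcal R_{K,u}$ do not depend on $u$.

To sample from $\pi_v$, set $v_q=v$. For $i=q,q-1,\dots,1$, draw $y_i\sim\mathcal R_{K_i,v_i}$ and set $v_{i-1}=(v_i-y_i)/K_i$, which is an integer. Finally set $y_0=v_0$.

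We have $b_iv_i=b_iy_i+b_{i-1}v_{i-1}$, so $\sum_ib_iy_i=v$. The bounds on $y_1,\dots,y_q$ are immediate. They give
\[
0\le\sum_{i\ge1}b_iy_i\le(D+1)\sum_{i\ge1}(b_{i-1}-b_i)\le(D+1)b_0,
\]
and the bound on $y_0$ follows.

For property 2, substitute $y_0=(v-\sum_{i\ge1}b_iy_i)/b_0$. This turns $p$ into a polynomial of degree at most $D$ in $v,y_1,\dots,y_q$. For $a\le D$, the conditional moment $\E[y_i^a\mid y_{i+1},\dots,y_q]$ depends only on $a$, $D$ and $K_i$. Averaging out $y_1,\dots,y_q$ in this order therefore replaces every monomial in them by a constant independent of $v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sym}}
\label{sec:sym}

The core of the proof is a symmetrization lemma for a product of cubes, in which we keep track of each Hamming weight separately.

Let $n_0,\dots,n_q$ be positive even integers and let $0\le J_i\le n_i/2$ be integers. Put $Z=\prod_i\{0,1\}^{n_i}$, and write $z^{(i)}$ for the part of $z\in Z$ in the $i$th \emph{class} of coordinates. Define
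\[
Y=\prod_{i=0}^q\{-J_i,\dots,J_i\},\qquad \rho=\prod_{i=0}^q\frac{2^{-4J_i^2/n_i}}{(n_i+1)^2},
\]
and for $y\in Y$ let $Z_y=\{z\in Z: |z^{(i)}|=n_i/2+y_i\text{ for all }i\}$.

\begin{lemma}
\label{lem:main}
For every $B\subseteq Z$ there is a function $\psi:Z\to[0,1]$ that vanishes on $B$ and has the following properties.
\begin{enumerate}
\item For every real polynomial $P$ on $Z$, the function $y\mapsto\E_{z\in Z_y}[\psi(z)P(z)]$ agrees on $Y$ with a polynomial of degree at most $\deg P$.
\item For every $y\in Y$, we have $\E_{z\in Z_y}[\psi(z)]\ge1-|B|/(\rho|Z|)$.
\end{enumerate}
\end{lemma}

We deduce the theorem from this lemma, and prove the lemma afterwards.

\subsection{Definition of the classes}

Let $a=\lceil(\log n)/(2^r-1)\rceil$, so that $2^a\le2/\theta$. Define $c_i=a(2^i-1)+2i$. Then
\[
c_0=0,\qquad c_r\ge\log n,\qquad c_i-2c_{i-1}=a+4-2i.
\]
Let $b$ be the largest power of $2$ that is at most $2^{-11}\theta mL/D^2$. By hypothesis, this last quantity lies between $w/D\ge1$ and $n$. Thus
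\begin{equation}
\label{eq:b}
1\le b\le n\qquad\text{and}\qquad w\le2Db.
\end{equation}
Let $q$ be the least index with $2^{c_q}\ge b$. We have $q\le r$. For $0\le i\le q$, put $b_i=\max\{b2^{-c_i},1\}$. These are decreasing powers of $2$ with $b_0=b$ and $b_q=1$. For $1\le i\le q$, the ratio $K_i=b_{i-1}/b_i$ satisfies
\[
b_iK_i^2=\frac{b_{i-1}^2}{b_i}\le b\,2^{c_i-2c_{i-1}}=2^{a+4-2i}\,b.
\]
Now set
\[
J_0=4D,\qquad J_i=2DK_i\quad(1\le i\le q),\qquad n_i=2\left\lceil\frac{2^{i+2}J_i^2}{L}\right\rceil\quad(0\le i\le q).
\]
Then $b_iJ_i^2\le2^{a+6-2i}D^2b$ for all $0\le i\le q$. Since $J_i\ge D\ge L$, we also have
\[
2J_i\le 2^{i+3}J_i^2/L\le n_i\le2^{i+4}J_i^2/L.
\]
It follows that
\begin{equation}
\label{eq:budget}
\sum_{i=0}^q\frac{4J_i^2}{n_i}\le\sum_{i\ge0}\frac L{2^{i+1}}=L
\qquad\text{and}\qquad
M:=\sum_{i=0}^q\frac{b_in_i}2\le\frac{2^{a+10}D^2b}{L}\le m.
\end{equation}
In particular $n_i\le n$ for every $i$, and so
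\begin{equation}
\label{eq:rho}
1/\rho\le2^L(n+1)^{2r+2}.
\end{equation}

Let $\pi_v$ be given by Lemma~\ref{lem:digits}. For $|v|\le w$, every $y$ in its support has $|y_0|\le 2D+D+1\le J_0$ by (\ref{eq:b}), and $|y_i|\le2DK_i=J_i$ for $i\ge1$. So $\pi_v$ is supported on $Y$.

\subsection{Definition and analysis of $\varphi$}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We set $\varphi=0$ outside the slices $S_{t+v}$ with $|v|\le w$. We may therefore assume that $B$ lies in these slices, so that it has density at most $\beta$ in every slice.

For a permutation $\sigma$ of the $n$ coordinates, define $G_\sigma:Z\to\{0,1\}^n$ as follows. Write down $b_i$ copies of each bit in class $i$, append $t-M$ ones and $n-t-M$ zeros, and permute the result by $\sigma$. This is possible by (\ref{eq:budget}). For $z\in Z_y$, the string $G_\sigma(z)$ has weight $t+\sum_ib_iy_i$.

For any fixed $z$ and a uniform $\sigma$, the string $G_\sigma(z)$ is uniform in its slice. Hence $B_\sigma=G_\sigma^{-1}(B)$ satisfies $\E_\sigma|B_\sigma|\le\beta|Z|$. Let $\psi_\sigma$ be the function that Lemma~\ref{lem:main} provides for $B_\sigma$.

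Given $|v|\le w$, draw a uniform $\sigma$ and an independent $y\sim\pi_v$, and then a uniform $z\in Z_y$. The string $G_\sigma(z)$ is uniform in $S_{t+v}$. For $x\in S_{t+v}$, define
\[
\varphi(x)=\E[\psi_\sigma(z)\mid G_\sigma(z)=x].
\]
This function takes values in $[0,1]$ and vanishes on $B$. For any $P$,
\begin{equation}
\label{eq:transfer}
\E_{x\in S_{t+v}}[\varphi(x)P(x)]=\E_\sigma\ \E_{y\sim\pi_v}\ \E_{z\in Z_y}[\psi_\sigma(z)P(G_\sigma(z))].
\end{equation}
Suppose that $\deg P\le D$, so that $\deg(P\circ G_\sigma)\le D$. By Lemma~\ref{lem:main}, the innermost expectation is a polynomial of degree at most $D$ in $y\in Y$. By Lemma~\ref{lem:digits}, its average over $\pi_v$ is a polynomial of degree at most $D$ in $v$. Averaging over $\sigma$ proves property 1.

Taking $P=1$ in (\ref{eq:transfer}) gives $\E_{x\in S_{t+v}}[\varphi(x)]\ge1-\beta/\rho$. Property 2 now follows from (\ref{eq:rho}).
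\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

We work in $\R^Z$ with the inner product $\langle f,f'\rangle=\sum_zf(z)f'(z)$. We identify a polynomial with the operator of multiplication by it, and write $\one_i$ for the $i$th unit vector.

\paragraph{Harmonic functions.} For a coordinate $e$, define the operator $u_e$ by $(u_ef)(z)=f(z-\one_e)$ if $z_e=1$, and $(u_ef)(z)=0$ otherwise. Let $U_i$ be the sum of the $u_e$ over the coordinates in class $i$. Operators acting on different coordinates commute, and $u_e^{\mathsf T}u_e-u_eu_e^{\mathsf T}=1-2z_e$. Therefore
\begin{equation}
\label{eq:sl2}
U_i^{\mathsf T}U_i-U_iU_i^{\mathsf T}=n_i-2|z^{(i)}|.
\end{equation}

Write $J=(J_0,\dots,J_q)$ and $k_i=n_i/2-J_i$. Let $H$ be the space of functions $f$ that are supported on $Z_{-J}$ and satisfy $U_i^{\mathsf T}f=0$ for all $i$. On the $i$th cube, $U_i^{\mathsf T}$ maps functions on the slice of weight $k_i$ to functions on the slice of weight $k_i-1$. The space $H$ contains the tensor product of the kernels of these maps. So by Fact~\ref{fac:binom},
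\begin{equation}
\label{eq:dim}
\dim H\ge\prod_i\left(\binom{n_i}{k_i}-\binom{n_i}{k_i-1}\right)\ge\rho|Z|.
\end{equation}

Let $j$ range over the box $Y+J=\prod_i\{0,\dots,2J_i\}$, and put $U^j=\prod_iU_i^{j_i}$. For $f\in H$, the function $U^jf$ is supported on $Z_{j-J}$. On that set, the right side of (\ref{eq:sl2}) equals $2J_i-2j_i$. Induction on $j_i$ gives
\begin{equation}
\label{eq:ladder}
U_i^{\mathsf T}U^{j+\one_i}f=(j_i+1)(2J_i-j_i)\,U^jf.
\end{equation}
Define $\gamma_j=\prod_i\prod_{0\le p<j_i}(p+1)(2J_i-p)$, which is positive on the box. By (\ref{eq:ladder}),
\begin{equation}
\label{eq:isometry}
\langle U^jf,U^jf'\rangle=\gamma_j\langle f,f'\rangle\qquad\text{for all }f,f'\in H.
\end{equation}

\paragraph{Averages are polynomials.} Fix $f\in H$ and a polynomial $P$. Put $f_j=U^jf$ and $f_j^*=f_j/\gamma_j$. Whenever $j$ and $j+\one_i$ lie in the box, we have $U_if_j=f_{j+\one_i}$ and, by (\ref{eq:ladder}), $U_i^{\mathsf T}f^*_{j+\one_i}=f^*_j$. We claim that
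\[
h_f(j):=\langle f^*_j,Pf_j\rangle=\frac1{\gamma_j}\sum_zP(z)f_j(z)^2
\]
agrees on the box with a polynomial of degree at most $\deg P$.

For an operator $T$, let $\ad_i(T)=TU_i-U_iT$. For a non-negative integer vector $\alpha$, as long as all the indices lie in the box,
\[
\langle f^*_{j+\alpha+\one_i},Tf_{j+\one_i}\rangle-\langle f^*_{j+\alpha},Tf_j\rangle=\langle f^*_{j+\alpha+\one_i},\ad_i(T)f_j\rangle.
\]
Let $\Delta_i$ be the forward difference in $j_i$, and use multi-index notation for products of the $\Delta_i$ and of the $\ad_i$. Iterating the last identity gives
\[
\Delta^\alpha h_f(j)=\langle f^*_{j+\alpha},\ad^\alpha(P)f_j\rangle.
\]
The maps $\ad_i$ are commuting derivations. We have $\ad_i(z_e)=u_e$ if $e$ is in class $i$, and $\ad_i(z_e)=0$ otherwise. Also $\ad_i(u_e)=0$ for all $i$ and $e$. Thus a variable is annihilated by any two of these derivations. By the Leibniz rule, $\ad^\alpha(P)=0$ whenever $\sum_i\alpha_i>\deg P$. The claim follows from Newton's formula on the box,
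\[
h_f(j)=\sum_{\alpha\in Y+J}\Delta^\alpha h_f(0)\prod_i\binom{j_i}{\alpha_i}.
\]

\paragraph{Avoiding $B$.} Let $H'$ consist of those $f\in H$ for which $U^jf$ vanishes on $B$ for every $j$ in the box. A point of $B$ lies in at most one set $Z_{j-J}$, so it imposes at most one linear condition. Hence $\dim H'\ge\dim H-|B|$. Let $\mathcal F$ be an orthonormal basis of $H'$, and define
\[
\psi(z)=\frac{|Z_{j-J}|}{\dim H}\sum_{f\in\mathcal F}\frac{(U^jf)(z)^2}{\gamma_j}\qquad\text{for }z\in Z_{j-J}.
\]
Set $\psi=0$ outside these sets. Then $\psi$ is non-negative and vanishes on $B$.

To see that $\psi\le1$, extend $\mathcal F$ to an orthonormal basis of $H$, which can only increase the sum. By (\ref{eq:isometry}), the enlarged sum is the diagonal entry at $z$ of the orthogonal projection onto $U^jH$. This subspace is invariant under permutations within the classes, and these act transitively on $Z_{j-J}$. So all these diagonal entries are equal. They add up to $\dim H$, and hence each is $\dim H/|Z_{j-J}|$.

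Finally,
\[
\E_{z\in Z_y}[\psi(z)P(z)]=\frac1{\dim H}\sum_{f\in\mathcal F}h_f(y+J),
\]
which proves property 1. For $P=1$, the right side is $\dim H'/\dim H$ by (\ref{eq:isometry}), and property 2 follows from (\ref{eq:dim}). \qed

\section{Lower bounds for separators}
\label{sec:lbds}

From now on, $t=\lfloor n/2\rfloor$. All our degree bounds come from one statement about a fixed polynomial. It asks for large values on only a constant fraction of one slice, which will matter in Section~\ref{sec:or}.

\begin{lemma}
\label{lem:fixed}
Let $r,\ell,g$ be positive integers, let $\theta=n^{-1/(2^r-1)}$, and assume that
\begin{equation}
\label{eq:ell}
g\le\ell\qquad\text{and}\qquad(2r+2)\log(n+1)\le\ell\le2^{-14}\theta t.
\end{equation}
Let $P$ be a real polynomial such that
\begin{enumerate}
\item[(a)] for every $j\le t$, we have $|P|\le1$ on all but a $2^{-3\ell}$ fraction of $S_j$, and
\item[(b)] $|P|\ge2^{6\ell}$ on at least a $1/6$ fraction of $S_{t+g}$.
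\end{enumerate}
Then $\deg P\ge(\theta t\ell^2)^{1/3}/128$. The same lower bound holds for $\sdeg(n,g,s)$ whenever $s\ge2^{6\ell}$.
\end{lemma}

\begin{proof}
By (\ref{eq:ell}) we have $\ell\ge4$ and $n\le2^\ell$. Set
\[
k=\lfloor(2^{-14}\theta t/\ell)^{1/3}\rfloor\ge1,\qquad L=\ell,\qquad D=k\ell,\qquad w=5k^2\ell.
\]
Then $L\le D\le w$ and $wD=5k^3\ell^2\le2^{-11}\theta tL$. In particular, $w\le n$.

Apply Theorem~\ref{thm:sym} to $B=\{x:|x|\le t,\ |P(x)|>1\}$ with $\beta=2^{-3\ell}$. The resulting function $\varphi$ has mean at least $1-2^{-\ell}\ge15/16$ on each slice of the window.

Suppose that $2\deg P\le D$, and let $h$ be the univariate polynomial associated with $P^2$. Since $\varphi$ vanishes on $B$, we have $0\le h(v)\le1$ for all integers $-w\le v\le0$. Lemma~\ref{lem:growth} gives
\[
h(g)\le(k+1)\ell\cdot2^{9\ell}\le n2^{9\ell}\le2^{10\ell}.
\]
But (b) gives $h(g)\ge(1/6-1/16)\,2^{12\ell}>2^{10\ell}$, a contradiction. Therefore
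\[
\deg P>\frac{k\ell}2\ge\frac14(2^{-14}\theta t\ell^2)^{1/3}\ge\frac{(\theta t\ell^2)^{1/3}}{128}.
\]

Now consider an $s$-separator with gap $g$ and $s\ge2^{6\ell}$. Add up the fractions of the slices $S_0,\dots,S_t$ and $S_{t+g}$ on which it errs. The expectation of this sum is at most $(t+2)/s\le2^{-3\ell}$. So some polynomial in its support satisfies (a) and (b).
\end{proof}

The choice $r=\lceil\log\log n\rceil+1$ gives $\theta\ge1/2$, and hence the following.

\begin{observation}
\label{obs:standard}
If $n$ is large, $g\le\ell$, and $3\log n\log\log n\le\ell\le2^{-17}n$, then (\ref{eq:ell}) holds for this choice of $r$, and the lower bound of Lemma~\ref{lem:fixed} is $\Omega(n^{1/3}\ell^{2/3})$.
\end{observation}

The upper bounds in Theorems~\ref{thm:exact} and~\ref{thm:gap} are (\ref{eq:acw}), so only the lower bounds remain.

\subsection{The exact case}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
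Let $\ell=\lfloor2^{-17}\log s\rfloor$. Then $s\ge2^{6\ell}$ and $\ell\le2^{-17}n$. If $C$ is large enough, then also $\ell\ge3\log n\log\log n$. Observation~\ref{obs:standard} gives $\sdeg(n,1,s)=\Omega(n^{1/3}\log^{2/3}s)$.

For the second statement, fix $r\ge2$ with $1/(2^r-1)\le3\eta$. Take $\ell=\lceil(2r+2)\log(n+1)\rceil$ and $K=6(2r+3)$. For large $n$, condition (\ref{eq:ell}) holds with $g=1$, and $n^K\ge2^{6\ell}$. Lemma~\ref{lem:fixed} gives degree $\Omega((\theta n)^{1/3})=\Omega(n^{1/3-\eta})$.
\end{proof}

\subsection{The gap case}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\ell=\lfloor(\log s)/6\rfloor$ and $b=\lceil\varepsilon n/\ell\rceil$. Since $\ell\le\varepsilon n$, we have $b\le2\varepsilon n/\ell$. Put $t'=\lfloor t/b\rfloor$ and $n'=2t'$. For small $\varepsilon_0$,
\[
\ell/(6\varepsilon)\le n'\le\ell/\varepsilon.
\]
Given $z\in\{0,1\}^{n'}$, repeat each bit $b$ times, and append $t-bt'$ ones and $n-t-bt'$ zeros. The resulting string has weight $t+b(|z|-t')$. This substitution turns an $s$-separator with gap $\varepsilon n$ into an $s$-separator on $n'$ variables with gap $\ell$. Hence $\sdeg(n,\varepsilon n,s)\ge\sdeg(n',\ell,s)$.

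We check that Observation~\ref{obs:standard} applies to $n'$. If $\varepsilon_0$ is small, then $n'$ is large and $\ell\le2^{-17}n'$. With $Q=\max\{\ell,1/\varepsilon\}$, we have $n'\le Q^2$, and so
\[
3\log n'\log\log n'\le12\log Q\log\log Q\le\ell.
\]
When $Q=\ell$, the last inequality holds because $\ell\ge1/\varepsilon_0$. When $Q=1/\varepsilon$, it holds by the lower bound on $s$, for $C$ large enough. We conclude that
\[
\sdeg(n',\ell,s)=\Omega((n'\ell^2)^{1/3})=\Omega(\varepsilon^{-1/3}\log s).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:or}}
\label{sec:or}

We need to know that a single coordinate has little relative effect on a low-degree polynomial. Write $z^{\oplus j}$ for $z$ with its $j$th bit flipped.

\begin{lemma}
\label{lem:stable}
Let $Q:\{0,1\}^s\to\R$ have degree at most $D$ and satisfy $1\le|Q|\le W$. For $0<\delta\le1$ and uniformly random $z$ and $j$,
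\[
\Pr\big[\,|Q(z^{\oplus j})-Q(z)|>\delta|Q(z)|\,\big]\le\frac{400D(\log W+2)}{\delta^2\sqrt s}.
\]
\end{lemma}

Statements of this type go back to the strong anticoncentration bounds of Kane~\cite{Kane}. Up to constants, Lemma~\ref{lem:stable} also follows from the recent $8D\sqrt s$ bound on the average sensitivity of PTFs~\cite{OpenAI}, applied at geometrically spaced thresholds. After deducing the theorem, we give a short direct proof. It borrows from~\cite{OpenAI} the idea of comparing multiplication operators with the degree filtration.

\begin{proof}[Proof of Theorem~\ref{thm:or}]
Let the probabilistic PTF have degree $D$. We may assume that $D\le n$, since otherwise the bound holds. Scale each polynomial $P$ in its support by a positive number so that its non-zero values have magnitude in $[1,2^{s^{1/4}}]$, and then replace $P$ by $2P-1$. This preserves the set on which $P$ is positive, and now $1\le|P|\le W:=2^{s^{1/4}+2}$ everywhere.

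Let $\mu_0$ be the distribution obtained by picking one of $S_0,\dots,S_t$ uniformly and then a uniform point in it. Let $\mu_1$ be uniform on $S_{t+1}$. Independently draw $X\sim\mu_0^s$, a uniform block $j$, and strings $x_0\sim\mu_0$ and $x_1\sim\mu_1$. Write $X^{j\leftarrow x}$ for $X$ with its $j$th block replaced by $x$.

The function $\OR_s\circ\Maj_n$ rejects $X$ and accepts $X^{j\leftarrow x_1}$. By a union bound and averaging, we can fix $P$ so that
\begin{equation}
\label{eq:flip}
\Pr[P(X)<0<P(X^{j\leftarrow x_1})]\ge1/3.
\end{equation}
Put $\delta=s^{-1/20}$, and consider the polynomials
\[
P_{X,j}(x)=\frac{P(X^{j\leftarrow x})-P(X)}{\delta\,|P(X)|}.
\]
They have $n$ variables and degree at most $D$. By (\ref{eq:flip}),
\begin{equation}
\label{eq:large}
\Pr[P_{X,j}(x_1)\ge s^{1/20}]\ge1/3.
\end{equation}

Next, let $X'$ be an independent copy of $X$. For $z\in\{0,1\}^s$, let $X^z$ take its blocks from $X'$ where $z$ is $1$, and from $X$ elsewhere. For fixed $X$ and $X'$, the function $z\mapsto P(X^z)$ has degree at most $D$. For uniform $z$, the pair $(X^z,X^{z^{\oplus j}})$ is distributed as $(X,X^{j\leftarrow x_0})$. So Lemma~\ref{lem:stable} gives, for large $n$,
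\begin{equation}
\label{eq:small}
\Pr[\,|P_{X,j}(x_0)|>1\,]\le400\,n\,(s^{1/4}+4)\,s^{1/10-1/2}\le s^{-1/10}.
\end{equation}

By (\ref{eq:large}), with probability at least $1/6$ over $(X,j)$, we have $P_{X,j}\ge s^{1/20}$ on at least a $1/6$ fraction of $S_{t+1}$. By (\ref{eq:small}) and Markov's inequality, with probability at least $6/7$, the set where $|P_{X,j}|>1$ has $\mu_0$-measure at most $7s^{-1/10}$. Fix a pair $(X,j)$ with both properties. Then $|P_{X,j}|>1$ on at most a $7ns^{-1/10}\le s^{-1/20}$ fraction of each of $S_0,\dots,S_t$.

Let $\ell=\lfloor2^{-17}\log s\rfloor$, so that $2^{6\ell}\le s^{1/20}$. The polynomial $P_{X,j}$ satisfies (a) and (b) of Lemma~\ref{lem:fixed} with $g=1$. For $C$ large enough, Observation~\ref{obs:standard} gives $D=\Omega(n^{1/3}\log^{2/3}s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
For $c>0$, let $F_c=c/(Q+\ii c)$, where $\ii=\sqrt{-1}$. Note that $|F_c|\le1$. We first bound the total influence of $F_c$.

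Let $V_k$ be the space of complex functions of degree at most $k$ on $\{0,1\}^s$, with $V_k=\{0\}$ for $k<0$. Let $\Pi_k$ be the orthogonal projection onto $V_k$. The operator $T_k=(I-\Pi_k)F_c\Pi_k$ has norm at most $1$. It annihilates $V_k^\perp$. It also annihilates $(Q+\ii c)V_{k-D}$, which is a subspace of $V_k$ of dimension $\dim V_{k-D}$. So its rank, and hence its squared Frobenius norm, is at most $\dim V_k-\dim V_{k-D}$. Summing over $k$ gives
\[
\sum_{k=0}^s\|T_k\|_{\mathrm F}^2\le D\,2^s.
\]
In the basis of characters, multiplication by $F_c$ has the entry $\widehat{F_c}(S)$ in column $A$ and row $A\triangle S$. The last inequality therefore reads
\[
\sum_S|\widehat{F_c}(S)|^2\ \E_A\big[\max\{|A\triangle S|-|A|,0\}\big]\le D.
\]
For a uniform set $A$, the variable $\xi=|A\triangle S|-|A|$ is a sum of $|S|$ independent uniform signs. For non-empty $S$, H\"older's inequality gives $\E|\xi|\ge(\E\xi^2)^{3/2}/(\E\xi^4)^{1/2}\ge\sqrt{|S|/3}$. So the positive part of $\xi$ has mean at least $\sqrt{|S|}/4$. Hence $\sum_S\sqrt{|S|}\,|\widehat{F_c}(S)|^2\le4D$, and
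\begin{equation}
\label{eq:influence}
\E_{z,j}|F_c(z)-F_c(z^{\oplus j})|^2=\frac4s\sum_S|S|\,|\widehat{F_c}(S)|^2\le\frac{16D}{\sqrt s}.
\end{equation}

Now let $u=Q(z)$ and $u'=Q(z^{\oplus j})$, and suppose that $d:=|u-u'|>\delta|u|$. Let $c$ be the power of $2$ in $[|u|,2|u|)$. Then $|u+\ii c|\le\sqrt2\,c$ and $|u'+\ii c|\le d+\sqrt5\,|u|\le(1+\sqrt5)d/\delta$. Thus
\[
|F_c(z)-F_c(z^{\oplus j})|=\frac{cd}{|u+\ii c|\,|u'+\ii c|}\ge\frac\delta5.
\]
There are at most $\log W+2$ possible values of $c$. By (\ref{eq:influence}) and Markov's inequality, each contributes probability at most $400D/(\delta^2\sqrt s)$.
\end{proof}

\section{Open Problems}
\label{sec:open}

Three questions are not answered by our results.

\begin{itemize}
\item Our tight bound needs $s\ge n^{C\log\log n}$, because each class of variables costs a factor $\poly(n)$. Is $\sdeg(n,1,n)=\Omega(n^{1/3})$? What is the right exponent when $s$ is a constant?

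\item Can the condition on the range be dropped from Theorem~\ref{thm:or}? It is used only through Lemma~\ref{lem:stable}. A version of that lemma with the bound $\poly(D/\delta)/s^{\Omega(1)}$, independent of $W$, would suffice.

\item The algorithms of~\cite{ACW} use low degree to obtain matrices of low rank. Our bounds limit the degree only. Is there a matching lower bound on the rank of random matrices that separate small Hamming distances from large ones, in the sense of Definition~\ref{def:sep}?
\end{itemize}

\begin{thebibliography}{LSSTV19}

\bibitem[ABFR94]{ABFR} J. Aspnes, R. Beigel, M. Furst and S. Rudich. The expressive power of voting polynomials. \emph{Combinatorica} 14, 1994.

\bibitem[ACW16]{ACW} J. Alman, T. M. Chan and R. Williams. Polynomial representations of threshold functions and algorithmic applications. FOCS 2016. arXiv:1608.04355.

\bibitem[AW15]{AW} J. Alman and R. Williams. Probabilistic polynomials and Hamming nearest neighbors. FOCS 2015.

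\bibitem[BCWZ99]{BCWZ} H. Buhrman, R. Cleve, R. de Wolf and C. Zalka. Bounds for small-error and zero-error quantum algorithms. FOCS 1999.

\bibitem[CR92]{CR} D. Coppersmith and T. J. Rivlin. The growth of polynomials bounded at equally spaced points. \emph{SIAM J. Math. Anal.} 23, 1992.

\bibitem[FM19]{FM} Y. Filmus and E. Mossel. Harmonicity and invariance on slices of the Boolean cube. \emph{Probab. Theory Related Fields} 175, 2019.

\bibitem[Kan14]{Kane} D. M. Kane. The correct exponent for the Gotsman--Linial conjecture. \emph{Comput. Complexity} 23, 2014.

\bibitem[LSSTV19]{LSSTV} N. Limaye, K. Sreenivasaiah, S. Srinivasan, U. Tripathi and S. Venkitesh. A fixed-depth size-hierarchy theorem for $\mathrm{AC}^0[\oplus]$ via the coin problem. STOC 2019.

\bibitem[MP69]{MP} M. Minsky and S. Papert. \emph{Perceptrons}. MIT Press, 1969.

\bibitem[Ope26]{OpenAI} OpenAI. Average sensitivity of polynomial threshold functions. Preprint, September 2026. \texttt{github.com/openai/math}.

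\bibitem[Pro82]{Proctor} R. A. Proctor. Representations of $\mathfrak{sl}(2,\mathbb C)$ on posets and the Sperner property. \emph{SIAM J. Algebraic Discrete Methods} 3, 1982.

\bibitem[Raz87]{Razborov} A. A. Razborov. Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. \emph{Math. Notes} 41, 1987.

\bibitem[Sch46]{Schoenberg} I. J. Schoenberg. Contributions to the problem of approximation of equidistant data by analytic functions. \emph{Quart. Appl. Math.} 4, 1946.

\bibitem[She13]{Sherstov13} A. A. Sherstov. The intersection of two halfspaces has high threshold degree. \emph{SIAM J. Comput.} 42, 2013.

\bibitem[She18]{Sherstov18} A. A. Sherstov. Breaking the Minsky--Papert barrier for constant-depth circuits. \emph{SIAM J. Comput.} 47, 2018.

\bibitem[Smo87]{Smolensky} R. Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. STOC 1987.

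\bibitem[Smo93]{Smolensky93} R. Smolensky. On representations by low-degree polynomials. FOCS 1993.

\bibitem[Sri23]{Srinivasan} S. Srinivasan. A robust version of Heged\H{u}s's lemma, with applications. \emph{TheoretiCS} 2, 2023. arXiv:2202.04982.

\end{thebibliography}

\appendix
\section{Omitted Proof from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
We interpolate $h$ at the points $-x_{i,j}$, where
\[
x_{i,j}=4\ell i^2+j\qquad(0\le i\le k,\ \ 0\le j<\ell).
\]
These are $(k+1)\ell>\deg h$ distinct integers in $[0,5k^2\ell]$. So it suffices to show that each Lagrange coefficient at $g$ has absolute value
\[
\lambda_{i,j}=\prod_{(i',j')\ne(i,j)}\frac{g+x_{i',j'}}{|x_{i,j}-x_{i',j'}|}\le2^{9\ell}.
\]

Put $a_p=4p^2+2$, so that $g+x_{p,j'}\le\ell a_p$. For $p\ne i$, we have $|x_{i,j}-x_{p,j'}|\ge\ell(4|i^2-p^2|-1)$. The factors with $i'=i$ contribute at most
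\[
\frac{(\ell a_i)^{\ell-1}}{j!\,(\ell-1-j)!}\le\frac{(2\ell a_i)^{\ell-1}}{(\ell-1)!}\le(2\mathrm e\,a_i)^\ell.
\]
Hence $\lambda_{i,j}\le(2\mathrm e\,R_i)^\ell$, where
\[
R_i=\frac{\prod_{p=0}^ka_p}{\prod_{0\le p\le k,\ p\ne i}(4|i^2-p^2|-1)}.
\]
The numerator of $R_i$ is
\[
2\cdot4^k(k!)^2\prod_{p=1}^k\Big(1+\frac1{2p^2}\Big)\le2\,\mathrm e^{\pi^2/12}\,4^k(k!)^2\le5\cdot4^k(k!)^2.
\]
For the denominator, the inequality $|i^2-p^2|\ge(i-p)^2$ gives
\[
\prod_{p\ne i}\Big(1-\frac1{4|i^2-p^2|}\Big)\ge1-\sum_{p\ne i}\frac1{4(i-p)^2}\ge1-\frac{\pi^2}{12}\ge\frac16.
\]
Also, $\prod_{p\ne i}|i^2-p^2|$ equals $(k!)^2$ if $i=0$, and $(k-i)!\,(k+i)!/2\ge(k!)^2/2$ otherwise. The denominator is therefore at least $4^k(k!)^2/12$. This gives $R_i\le60$, and so $\lambda_{i,j}\le(120\,\mathrm e)^\ell\le2^{9\ell}$.
\end{proof}

\end{document}
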